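\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\tth{\theta}
\newcommand\epsi{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\wt{\widetilde}
\newcommand\pd{\partial}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ct{\operatorname{ct}}
\newcommand\DD{\mathcal D}
\newcommand\BB{\mathcal B}
\newcommand\D{\mathfrak D}
\newcommand\LL{\mathfrak L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

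\begin{document}

\title[Diffusions on the Thoma cone]
{A classification of diffusions\\ on the Thoma cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all diffusion operators with polynomial coefficients and of finite degree on the Thoma cone and the Thoma simplex, for every Jack parameter $\tth>0$. Each of them describes a log-gas with Dyson index $2\tth$. It follows that the processes of Borodin and Olshanski are the only diffusions on the simplex that preserve the degree of polynomials, and that Bochner's theorem holds on the cone, with the Laguerre symmetric functions as the only solution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preface}

The algebra $\Sym$ of symmetric functions is the algebra of polynomial functions on the Thoma cone $\wt\Om$. The base of this cone, the Thoma simplex $\Om$, is the dual object of the infinite symmetric group. Olshanski \cite{Ol12} introduced the Laguerre symmetric functions in order to diagonalize a second order operator in $\Sym$. That operator generates a diffusion on $\wt\Om$ whose stationary distribution is a z-measure \cite{BO13}. A related diffusion lives on $\Om$ \cite{BO09}, and it has a version for every Jack parameter $\tth>0$ \cite{Ol10}.

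These processes come from very special constructions: analytic continuation in the number of variables, or limits of exactly solvable Markov chains. The constructions do not tell us how exceptional the processes are. So we ask: \emph{which diffusions does the Thoma cone carry?}

For a smooth domain in $\R^n$, questions of this kind go back to Wentzell \cite{We59}. For diffusions with polynomial eigenfunctions on the line, the answer is the theorem of Bochner \cite{Bo29} and Mazet \cite{Mz97}. The Thoma cone is infinite-dimensional and its finite-dimensional faces are dense, so neither theory applies.

In this paper we answer the question for operators with polynomial coefficients. The logarithmic repulsion, its strength, and the admissible range of the parameters of the z-measures all turn out to be dictated by the shape of the cone.

\subsection{Description of results}

1) We call a second order operator $L:\Sym\to\Sym$ a \emph{diffusion operator} if it satisfies the minimum principle on $\wt\Om$. We always assume that $L$ raises the degree by a bounded amount. The main result, Theorem \ref{thmA}, lists all diffusion operators. They are built, with coefficients in $\Sym$, from the derivation $\pd=\pd/\pd p_1$ and from the infinite-variate versions of
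\begin{equation}\label{eq:finite}
V_j=\sum_a x_a^{j+1}\frac{\pd}{\pd x_a},\qquad
\DD_i=\sum_a x_a^{i+1}\frac{\pd^2}{\pd x_a^2}
+2\tth\sum_{a\ne b}\frac{x_a^ix_b}{x_a-x_b}\,\frac{\pd}{\pd x_a},
\end{equation}
where $j\ge-1$ and $i\ge0$. In particular, if the particles have individual noise, then they repel as in a log-gas with Dyson index $2\tth$. No other singular drift can occur.

\medskip

2) Besides ellipticity, the coefficients obey exactly one inequality. It plays the role of a boundary condition at the origin, where the particles accumulate. At each point $\om$ of the cone, a certain quadratic polynomial $W_\om(t)$ must be nonnegative on $\Z+\tth\Z$. For the Laguerre operator $W_\om(t)=\tth^{-1}(t+z)(t+z')$, and the inequality describes the closure of the principal and complementary series.

\medskip

3) On the simplex, every operator in the list generates a process with continuous paths (Proposition \ref{propS}). This gives an infinite-dimensional family of diffusions. For example, the parameters $z,z'$ may depend on the current position.

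\medskip

4) The only diffusions on $\Om$ that preserve the degree of polynomials are those of Borodin and Olshanski and their limits (Theorem \ref{thmB}). Reversibility is not assumed here; it is a consequence.

\medskip

5) Bochner's theorem holds on the cone (Theorem \ref{thmC}). Up to a dilation, the z-measures are the only nondegenerate measures whose orthogonal symmetric functions are eigenfunctions of a diffusion operator moving the radial coordinate.

\medskip

6) Allowing jumps produces no new dynamics with the same eigenfunctions. Every Markov operator that is diagonal in the basis of Laguerre symmetric functions is a mixture of the transition operators of the Laguerre diffusion (Theorem \ref{thmD}).

\subsection{Notes}

The work on dynamics on $\Om$ and $\wt\Om$ known to us concerns the specific processes mentioned above. Their transition densities and Dirichlet forms were studied by Korotkikh \cite{Ko20}, \cite{Ko24}. In the limit $\tth\to0$, which we do not consider, there are the diffusions of Ethier--Kurtz \cite{EK81} and Petrov \cite{Pe09}.

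The operators \eqref{eq:finite} are well known. Their lifts to $\Sym$ and the Laguerre functions with Jack parameter are treated by Desrosiers and Halln\"as \cite{DH12}. The picture of two kinds of particles with charges $1$ and $-1/\tth$ is taken from Kerov--Okounkov--Olshanski \cite{KOO98} and Sergeev--Veselov \cite{SV05}.

In finite dimension, diffusions with polynomial eigenfunctions were investigated by Bakry--Orevkov--Zani \cite{BOZ21} and Filipovi\'c--Larsson \cite{FL16}. We borrow from there the principle that the noise is tangent to the boundary. The outcome is very different. On a finite-dimensional simplex the number of free parameters grows quadratically with the dimension \cite{FL16}, whereas on $\Om$ there are two, apart from the time scale. The source of this rigidity is Lemma \ref{lemDer}, which plays the faces made of $\al$-particles against those made of $\be$-particles. The one-variable prototype of Theorem \ref{thmD} is the description of bivariate gamma distributions, see \cite{Gr69}.

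Two questions are left open. We prove uniqueness of the process with a given generator only in the degree-preserving case on $\Om$. We also do not treat the discrete (Meixner) counterpart of the problem.

\section{Preliminaries}

\subsection{The cone and its polynomial functions}

Fix $\tth>0$. The \emph{Thoma cone} $\wt\Om$ consists of the triples $\om=(\al,\be,r)$ with
$$
\al_1\ge\al_2\ge\dots\ge0,\quad \be_1\ge\be_2\ge\dots\ge0,\quad
\ga:=r-\sum\al_i-\sum\be_j\ge0,
$$
and carries the product topology. The \emph{Thoma simplex} $\Om$ is the compact subset $r=1$. We write $\om_0$ for the point with $\al=\be=0$, $r=1$. A point is \emph{of type $(m,n)$} if $\ga=0$ and it has exactly $m$ nonzero $\al_i$'s and $n$ nonzero $\be_j$'s.

Let $\Sym=\R[p_1,p_2,\dots]$ with $\deg p_k=k$, and let $\Sym_n$ be its homogeneous components. We regard $\Sym$ as an algebra of continuous functions on $\wt\Om$ by means of the \emph{Thoma measure} $\nu=\nu_\om$:
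$$
\nu=\sum\al_i\de_{\al_i}+\sum\be_j\de_{-\tth\be_j}+\ga\de_0,\qquad
p_k(\om)=\int x^{k-1}\nu(dx).
$$
These functions are algebraically independent and separate points \cite{KOO98}. The \emph{charge} of an atom $x\ne0$ is $q_x=\nu(\{x\})/x$. It equals $k$ if $k$ of the points $\al_i$ sit at $x$, and $-k/\tth$ if $k$ of the points $-\tth\be_j$ do. The atom is \emph{multiple} if $k\ge2$.

Define $e_k,g_k\in\Sym_k$ by
\begin{gather}
E(u)=\sum_{k\ge0}(-1)^ke_ku^k=\exp\Big(-\sum_{k\ge1}\frac{p_ku^k}k\Big),\notag\\
H(u)=\sum_{k\ge0}g_ku^k=E(u)^{-\tth}
=e^{\tth\ga u}\prod_i(1-\al_iu)^{-\tth}\prod_j(1+\tth\be_ju).\label{eq:H}
\end{gather}
Let $I_k$ be the ideal generated by $e_k,e_{k+1},\dots$, and $I'_k$ the ideal generated by $g_k,g_{k+1},\dots$. Thus $I_0=I'_0=\Sym$. At points of type $(N,0)$ the $e_k$ are the elementary symmetric polynomials in the $\al_i$. At points of type $(0,N)$ the $g_k$ are the elementary symmetric polynomials in the $\tth\be_j$. Hence $I_{N+1}$ and $I'_{N+1}$ are the vanishing ideals of these two sets of points.

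\subsection{Jack functions}

Let $P_\la$ be the Jack symmetric functions with parameter $\tth$ (Macdonald's parameter is $1/\tth$). The \emph{content} of a box $\square=(i,j)$ is $\ct(\square)=(j-1)-\tth(i-1)$. We need two standard facts, see \cite[Ch.~VI]{Ma95} and \cite{KOO98}.

\smallskip

(J1) We have $e_k=P_{(1^k)}$, and $g_k$ is a positive multiple of $P_{(k)}$. The product $e_kP_\mu$ (respectively, $g_kP_\mu$) is a combination, with strictly positive coefficients, of all the $P_\la$ such that $\la/\mu$ is a vertical (respectively, horizontal) strip with $k$ boxes. Dually, $\pd P_\la=\sum_\square\kappa(\la,\square)P_{\la\setminus\square}$, where $\square$ runs over the removable boxes and $\kappa(\la,\square)>0$.

\smallskip

(J2) All $P_\la$ are nonnegative on $\wt\Om$, and $P_\la(\om_0)>0$. At a point of type $(m,n)$ one has $P_\la>0$ if and only if $\la_{m+1}\le n$; this follows from the branching rule.

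\subsection{Operators}

For a linear operator $L:\Sym\to\Sym$ with $L1=0$, set
$$
\Ga(f,h)=\tfrac12\big(L(fh)-fLh-hLf\big).
$$
We say that $L$ is \emph{of second order} if $\Ga$ is a derivation in each argument. Equivalently, with $\pd_k=\pd/\pd p_k$,
\begin{equation}\label{eq:Ito}
Lf=\sum_k\pd_kf\cdot Lp_k+\sum_{k,l}\pd_k\pd_lf\cdot\Ga(p_k,p_l).
\end{equation}
We say that $L$ has \emph{finite degree} if $\deg Lf\le\deg f+D$ for some $D$ and all $f$. It \emph{preserves degree} if one can take $D=0$.

\begin{definition}
A \emph{diffusion operator} is a second order operator $L$ of finite degree that satisfies the \emph{minimum principle}: if $f\in\Sym$ attains its minimum over $\wt\Om$ at $\om$, then $Lf(\om)\ge0$.
\end{definition}

Suppose that from every point there starts a continuous process $X_t$ such that $f(X_t)-\int_0^tLf(X_s)\,ds$ is a local martingale for all $f\in\Sym$. Then It\^o's formula shows that $L$ is of second order, and the minimum principle is immediate. This is the reason for the definition.

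Now we define the basic operators. We write $\pd=\pd_1$. For $j\ge-1$, let $V_j$ be the derivation with $V_jp_k=kp_{k+j}$, except that $V_{-1}p_1=0$. Note that $V_0$ multiplies $\Sym_n$ by $n$. For $i\ge0$, let $\DD_i$ be the second order operator with $\Ga(p_k,p_l)=kl\,p_{k+l+i-1}$ and
\begin{equation}\label{eq:Di}
\DD_ip_k=k\big(k-1-\tth(n-1)\big)p_n+\tth k\sum_{s=1}^{n-1}p_sp_{n-s},\qquad n=k+i-1,
\end{equation}
except that $\DD_0p_1=0$. In $N$ variables these are the operators \eqref{eq:finite}, up to multiples of $\pd$ in the cases $j=-1$ and $i=0$.

Any real polynomial of degree at most $2$ can be written as
\begin{equation}\label{eq:W}
W(t)=\tth^{-1}\si\, t(t+\tth)+\tth^{-1}s\,t+c .
\end{equation}
We then put $\si(W)=\si$ and $\BB_W=\si\DD_0+sV_{-1}+c\,\pd$. The operator $\DD_1$ is the Laplace--Beltrami operator \cite[Ch.~VI]{Ma95}, so $\DD_1P_\la=2\sum_{\square\in\la}\ct(\square)\,P_\la$. A direct computation gives $[\pd,\DD_1]=2\tth V_{-1}$ and $[V_{-1},\DD_1]=2\DD_0-2\tth V_{-1}$. Therefore
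\begin{equation}\label{eq:BW}
\BB_WP_\la=\sum_\square W(\ct(\square))\,\kappa(\la,\square)P_{\la\setminus\square}.
\end{equation}
For $W(t)=\tth^{-1}(t+z)(t+z')$, the operator $\D_{z,z'}=\BB_W-V_0$ is the \emph{Laguerre operator}. Its eigenfunctions $\LL_\la=e^{-\BB_W}P_\la$ are the \emph{Laguerre symmetric functions}. For $\tth=1$ they are those of \cite{Ol12}.

\section{The classification theorem}

Consider the operators
\begin{equation}\label{eq:L}
L=\sum_{i\ge0}a_i\DD_i+\sum_{i,j\ge0}b_{ij}V_iV_j+\sum_{j\ge-1}c_jV_j+c\,\pd,
\end{equation}
where the sums are finite, the coefficients lie in $\Sym$, and $b_{ij}=b_{ji}$. At a given point $\om$ put
$$
a(x)=\sum a_i(\om)x^i,\qquad b(x,y)=\sum b_{ij}(\om)x^iy^j,
$$
$$
W_\om(t)=\tth^{-1}a_0(\om)\,t(t+\tth)+\tth^{-1}c_{-1}(\om)\,t+c(\om).
$$
To $f\in\Sym$ and $\om$ we attach the polynomial
$$
\psi(x)=\psi_f(x)=\sum_k k\,\pd_kf(\om)\,x^{k-1}.
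$$
Then for the operator \eqref{eq:L}
\begin{equation}\label{eq:Gamma}
\Ga(f,f)(\om)=\int a(x)\psi(x)^2\,\nu(dx)+\iint b(x,y)\psi(x)\psi(y)\,\nu(dx)\nu(dy).
\end{equation}

\begin{theorem}\label{thmA}
An operator in $\Sym$ is a diffusion operator if and only if it has the form \eqref{eq:L} and, for every $\om\in\wt\Om$,

{\rm(A)} the quadratic form \eqref{eq:Gamma} is nonnegative on all polynomials $\psi${\rm;}

{\rm(B)} $W_\om(t)\ge0$ for all $t\in\Z+\tth\Z$.
\end{theorem}

Sufficiency is proved in Section \ref{secSuff} and necessity in Section \ref{secNec}.

\section{The minimum principle}\label{secSuff}

Throughout this section $f\in\Sym$ attains its minimum at $\om$, and $\psi=\psi_f$. For a real polynomial $v(x)=\sum v_jx^j$ we write $V_v=\sum v_jV_j$. Thus $V_vf(\om)=\int v\psi\,d\nu$.

\begin{lemma}\label{lemMin}
{\rm(i)} For every $v$ one has $V_vf(\om)=0$ and $V_v^2f(\om)\ge0$. In particular, $\psi$ vanishes at all atoms of $\nu$.

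{\rm(ii)} One has $\psi(0)\ge0$. If $\ga>0$, then $\psi(0)=\psi'(0)=0$ and $\psi''(0)\ge0$.

{\rm(iii)} At a multiple atom $x$ one has $x\psi'(x)\ge0$.
\end{lemma}

\begin{proof}
(i) Let $\Phi_t$ be the local flow of the equation $\dot x=xv(x)$. Move the points $\al_i$ and $-\tth\be_j$ by $\Phi_t$ and multiply $\ga$ by $e^{tv(0)}$. For small $|t|$ this gives a curve $\om_t$ in $\wt\Om$ with $p_k(\om_t)=\int x^{-1}\Phi_t(x)^k\,\nu(dx)$. Hence $\frac d{dt}h(\om_t)=V_vh(\om_t)$ for all $h\in\Sym$, and the first claim follows. Taking $v=\psi$ gives the second.

(ii) Increasing $r$ by $\epsi$ changes $f$ by $\psi(0)\epsi+O(\epsi^2)$. If $\ga>0$, then $\psi(0)=0$ by (i), and we may insert a small new coordinate without changing $r$. A new $\al$-coordinate $\epsi$ changes $f$ by $\frac12\psi'(0)\epsi^2+\frac16\psi''(0)\epsi^3+O(\epsi^4)$. A new $\be$-coordinate $\epsi$ changes it by $-\frac\tth2\psi'(0)\epsi^2+O(\epsi^3)$. All these changes are nonnegative.

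(iii) Move two of the points sitting at $x$ to $x\pm\epsi$. This changes $f$ by $q\,\psi'(x)\epsi^2+O(\epsi^4)$, where $q=1$ if $x>0$ and $q=-1/\tth$ if $x<0$.
\end{proof}

\begin{proposition}\label{propFormula}
Let $L$ be of the form \eqref{eq:L} and satisfy {\rm(A)}. Suppose that $\om$ has $m$ nonzero $\al_i$'s and $n$ nonzero $\be_j$'s, with $m,n$ finite and $\ga$ arbitrary. Then there are finitely many polynomials $v_\ell$ such that
\begin{equation}\label{eq:formula}
\begin{aligned}
Lf(\om)={}&\sum_\ell V_{v_\ell}^2f(\om)+\sum_{x}(q_x-1)(\tth q_x+1)\,a(x)\,x\psi'(x)\\
&+W_\om(n-\tth m)\,\psi(0)+\tfrac12\tth\ga^2a(0)\psi''(0),
\end{aligned}
\end{equation}
where $x$ runs over the nonzero atoms of $\nu$.
\end{proposition}

\begin{proof}
We evaluate the two sums in \eqref{eq:Ito}, using Lemma \ref{lemMin}. Put $Q=\sum q_x$ and $t=n-\tth m=-\tth Q$.

\emph{Step 1: the terms $a_i\DD_i$ in the first sum.} Let $\eta=a(0)\psi(0)$ and $F(x)=(a(x)\psi(x)-\eta)/x$. By \eqref{eq:Di}, these terms contribute
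$$
\int a\psi'\,d\nu-\tth\int xF'\,d\nu+\tth\iint\frac{F(x)-F(y)}{x-y}\,\nu(dx)\nu(dy);
$$
it is enough to check this for $a=x^i$ and $\psi=kx^{k-1}$. At a nonzero atom we have $F(x)=-\eta/x$ and $F'(x)=a(x)\psi'(x)/x+\eta/x^2$. If $\ga>0$, then also $\eta=F(0)=0$ and $F'(0)=\frac12a(0)\psi''(0)$. Since $\nu(\{x\})=q_xx$, the contribution equals
$$
\sum_xq_x(1-\tth+\tth q_x)\,a(x)\,x\psi'(x)+\tth\eta\,(Q^2-Q)+\tfrac12\tth\ga^2a(0)\psi''(0).
$$
Here $\tth(Q^2-Q)=\tth^{-1}t(t+\tth)$.

\emph{Step 2: the other terms in the first sum.} The operator $\pd$ gives $\psi(0)$. The operator $V_{-1}$ gives
$$
\int\frac{\psi(x)-\psi(0)}x\,\nu(dx)=-Q\psi(0)=\tth^{-1}t\,\psi(0).
$$
The $V_j$ with $j\ge0$ give zero. Finally, $\sum b_{ij}V_iV_j$ gives
$$
\sum_{i,j}b_{ij}(\om)\int x^i(x^{j+1}\psi)'\,d\nu=\sum_xq_xx^2\,b(x,x)\psi'(x).
$$

\emph{Step 3: the second sum.} The form \eqref{eq:Gamma} is nonnegative and depends only on the values of its argument at finitely many atoms. So it is a finite sum of squares of linear functionals $\chi\mapsto\int v_\ell\chi\,d\nu$, where the $v_\ell$ are polynomials. Comparing the diagonal entries we get
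$$
q_xx\sum_\ell v_\ell(x)^2=a(x)+q_xx\,b(x,x).
$$
The second sum in \eqref{eq:Ito} equals $\sum_\ell\sum_{k,l}\pd_k\pd_lf\cdot V_{v_\ell}p_k\cdot V_{v_\ell}p_l$. This is
$$
\sum_\ell\Big(V_{v_\ell}^2f(\om)-\int v_\ell\,(xv_\ell\psi)'\,d\nu\Big)
=\sum_\ell V_{v_\ell}^2f(\om)-\sum_x\big(a(x)+q_xx\,b(x,x)\big)x\psi'(x).
$$
Add the three contributions and use $q(1-\tth+\tth q)-1=(q-1)(\tth q+1)$.
\end{proof}

The factor $(q-1)(\tth q+1)$ vanishes precisely at the charges of a single $\al$-particle and a single $\be$-particle. This is where the coefficient $2\tth$ in \eqref{eq:finite} is matched to the cone.

\begin{proof}[Proof of sufficiency in Theorem \ref{thmA}]
Let $L$ satisfy (A) and (B). We must show that $Lf(\om)\ge0$.

Suppose first that $\nu$ has infinitely many atoms. By Lemma \ref{lemMin}(i), $\psi\equiv0$, so all $\pd_kf$ vanish at $\om$. Let $f$ depend on $p_1,\dots,p_K$. The moment matrices of $\nu$ are nondegenerate, so the vectors $(V_vp_k(\om))_{k\le K}$ fill $\R^K$. The inequalities $V_v^2f(\om)\ge0$ then say that the Hessian $(\pd_k\pd_lf(\om))$ is nonnegative definite. So is the matrix $(\Ga(p_k,p_l)(\om))$, by (A). Hence \eqref{eq:Ito} gives $Lf(\om)\ge0$.

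Now let $\nu$ have finitely many atoms. We check that each term in \eqref{eq:formula} is nonnegative. For the first term this is Lemma \ref{lemMin}(i). For the last two it follows from Lemma \ref{lemMin}(ii) and (B); note that (B) implies $a(0)\ge0$.

In the remaining sum only multiple atoms contribute. For them $(q_x-1)(\tth q_x+1)>0$ and $x\psi'(x)\ge0$, so it remains to see that $a(x)\ge0$. Split off two points from $x$ to $x\pm\epsi$. Apply (A) at the new point of the cone to a polynomial that takes the values $\pm1/\nu(\{x\pm\epsi\})$ at these two atoms and vanishes at all other atoms. As $\epsi\to0$, the double integral in \eqref{eq:Gamma} tends to $0$, and the single integral tends to a positive multiple of $a(x)$.
\end{proof}

\section{Rigidity}\label{secNec}

\subsection{Two families of faces}

We say that a second order operator $L$ has \emph{property} (I) if, for all $k\ge1$ and $h\in\Sym$,
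$$
\Ga(e_k,h)\in I_k,\quad Le_k\in I_{k-1},\qquad \Ga(g_k,h)\in I'_k,\quad Lg_k\in I'_{k-1}.
$$
Such operators form a $\Sym$-module. The ideals are graded, so property (I) passes to the homogeneous components of $L$.

\begin{lemma}\label{lemI}
Every diffusion operator has property {\rm(I)}.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $f(\om)=0$. For $h$ with $h(\om)=0$ and $t\in\R$, the minimum principle applied to $f(1+th)^2$ gives $Lf(\om)+4t\,\Ga(f,h)(\om)\ge0$. Hence $\Ga(f,h)(\om)=0$ for all $h$. Take $f=e_k$ and $\om$ of type $(k-1,0)$. This gives $\Ga(e_k,h)\in I_k$.

Next let $k\ge2$ and let $\om$ be of type $(k-2,0)$. At this point $e_k=e_{k-1}=0$ and $e_{k-2}>0$. By (J1), every Jack function occurring in $e_ke_{k-2}$ also occurs in $e_{k-1}^2$. So, by (J2), $f=Ce_{k-1}^2-e_ke_{k-2}$ is nonnegative for large $C$. By the first paragraph, all the $\Ga$-terms in $Lf(\om)$ vanish. Thus
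$$
0\le Lf(\om)=-e_{k-2}(\om)\,Le_k(\om).
$$
Also $Le_k(\om)\ge0$. Therefore $Le_k(\om)=0$, which means that $Le_k\in I_{k-1}$. The argument for $g_k$ is the same, with points of type $(0,N)$.
\end{proof}

Write $f_k=(-1)^ke_k$, and let $f_k=g_k=0$ for $k<0$. Logarithmic differentiation of $E(u)$ and $H(u)$ gives, for $j\ge-1$,
\begin{equation}\label{eq:Vfg}
\begin{aligned}
V_jf_k&=(k+j)f_{k+j}+\sum_{l=1}^jp_lf_{k+j-l},\\
V_jg_k&=(k+j)g_{k+j}-\tth\sum_{l=1}^jp_lg_{k+j-l}.
\end{aligned}
\end{equation}
For the derivations $\nabla_m=m\,\pd_m$ it gives
\begin{equation}\label{eq:nabla}
\nabla_mf_k=-f_{k-m},\qquad\nabla_mg_k=\tth g_{k-m}.
\end{equation}

\begin{lemma}\label{lemAll}
All operators of the form \eqref{eq:L} have property {\rm(I)}.
\end{lemma}

\begin{proof}
For $\pd$, $V_j$ and $V_iV_j$ this is clear from \eqref{eq:Vfg} and \eqref{eq:nabla}. The operator $L^\circ=\DD_0-\tth V_{-1}$ satisfies (A) and (B), with $W_\om(t)=t^2/\tth$. So does $\DD_i+Mp_1^iL^\circ$ for $i\ge1$ and $M=\max(1,\tth)^i$, because $|x|\le\max(1,\tth)\,r$ on the support of $\nu$. By Section \ref{secSuff} and Lemma \ref{lemI}, these operators have property (I). Hence so do all the $\DD_i$.
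\end{proof}

\subsection{Derivations}

\begin{lemma}\label{lemDer}
Let $\de$ be a homogeneous derivation of $\Sym$ of degree $d$ such that $\de e_k\in I_{k-1}$ and $\de g_k\in I'_{k-1}$ for all $k\ge1$. Then
$$
\de=\sum_{j=-1}^dc_jV_j+c\,\pd,\qquad c_j\in\Sym_{d-j},\quad c\in\Sym_{d+1}.
$$
If moreover $\de e_k\in I_k$ for all $k$, then $c_{-1}=c=0$.
\end{lemma}

\begin{proof}
If $d\le-2$, then $\de e_k=0$ for reasons of degree. Let $d\ge-1$. We say that $\de$ has \emph{level} at most $j$ if for all large $k$
\begin{equation}\label{eq:band}
\de f_k=\sum_{i=-1}^jA_i(k)f_{k+i},\qquad \de g_k=\sum_{i=-1}^jB_i(k)g_{k+i},
\end{equation}
with $A_i(k),B_i(k)\in\Sym_{d-i}$. By hypothesis the level is at most $d$. We lower it step by step. The tool is the following consequence of $H=E^{-\tth}$:

\smallskip

$(*)$ if a derivation $\xi$ kills $f_1,\dots,f_{k-1}$, then $\xi g_k=-\tth\,\xi f_k$.

\smallskip

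\emph{Step 1.} Let the level be at most $j$, where $j\ge-1$, and let $m$ be large. Then $\nabla_m$ kills the coefficients in \eqref{eq:band}. It also kills $\de f_k$ and $\de g_k$ for the finitely many $k$ not covered by \eqref{eq:band}. Hence $\nabla_m\de f_k=0$ for $k<m-j$, while
$$
\nabla_m\de f_{m-j}=-A_j(m-j),\qquad \nabla_m\de g_{m-j}=\tth B_j(m-j).
$$
Put
$$
X(m)=A_j(m-j)-\de f_{-j},\qquad Y(m)=B_j(m-j)-\de g_{-j}.
$$
The subtracted terms vanish unless $j=-1$. By \eqref{eq:nabla}, the derivation $\xi=[\nabla_m,\de]$ satisfies $\xi f_k=\nabla_m\de f_k+\de f_{k-m}$. So it kills $f_k$ for $k<m-j$, and
$$
\xi f_{m-j}=-X(m),\qquad \xi g_{m-j}=\tth Y(m).
$$
By $(*)$, $X(m)=Y(m)$.

\emph{Step 2.} Let $m$ and $n$ be large, and now take $\xi=[\nabla_n,[\nabla_m,\de]]$. Then
$$
\xi f_k=\nabla_n\nabla_m\de f_k+\nabla_m\de f_{k-n}+\nabla_n\de f_{k-m}+\de f_{k-m-n}.
$$
This vanishes for $k<m+n-j$. For $k=m+n-j$ it equals
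$$
Z=X(m+n)-X(m)-X(n).
$$
For the same $k$, the analogous computation and Step 1 give $\xi g_k=\tth^2Z$. By $(*)$, $(\tth^2+\tth)Z=0$. Thus $X$ is additive for large arguments, so $X(m)=Y(m)=m\,c_j$ with $c_j\in\Sym_{d-j}$.

\emph{Step 3.} If $j\ge0$, we have found that $A_j(k)=B_j(k)=(k+j)c_j$ for large $k$. By \eqref{eq:Vfg}, the derivation $\de-c_jV_j$ has level at most $j-1$. Repeating this, we arrive at level $-1$. There, for large $k$,
$$
\de f_k=\big((k-1)c_{-1}-c\big)f_{k-1},\qquad \de g_k=\big((k-1)c_{-1}+\tth c\big)g_{k-1},
$$
where $c=\de p_1$. Subtracting $c_{-1}V_{-1}+c\,\pd$, we may assume that $\de f_k=\de g_k=0$ for all large $k$.

\emph{Step 4.} Now $\de E$ and $\de H=-\tth E^{-\tth-1}\de E$ are polynomials in $u$. They involve only finitely many $p_m$. Applying $\nabla_m$ with large $m$ to the last identity gives $(\tth+1)u^mE^{-\tth-1}\de E=0$. Hence $\de=0$.

Finally, suppose that $\de e_k\in I_k$ for all $k$. By \eqref{eq:Vfg}, $((k-1)c_{-1}-c)e_{k-1}\in I_k$. For large $k$ this forces $(k-1)c_{-1}=c$, so both coefficients vanish.
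\end{proof}

\subsection{The second order part}

\begin{lemma}\label{lemGamma}
Let $L$ be homogeneous of degree $d$ and have property {\rm(I)}. Then there are $a_i\in\Sym_{d+1-i}$ and $b_{ij}=b_{ji}\in\Sym_{d-i-j}$ such that
$$
\frac{\Ga(p_k,p_l)}{kl}=\sum_{i\ge0}a_i\,p_{k+l+i-1}+\sum_{i,j\ge0}b_{ij}\,p_{k+i}\,p_{l+j}.
$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $\ga_{kl}$. By Lemma \ref{lemDer}, $\Ga(p_l,\cdot)=l\sum_{j\ge0}C_{lj}V_j$. Put $C_l(x)=\sum_jC_{lj}x^j$ and specialize to $N$ variables $x_1,\dots,x_N$. Then $\ga_{kl}=\sum_sx_s^kC_l(x_s)$. Define rational functions $G_{st}$ by
\begin{equation}\label{eq:G}
C_l(x_s)=\sum_{t=1}^NG_{st}\,x_t^l,\qquad l=1,\dots,N.
\end{equation}
They are homogeneous of degree $d$ and equivariant under permutations of the variables. The symmetry $\ga_{kl}=\ga_{lk}$ for $k,l\le N$ gives $G_{st}=G_{ts}$. The same symmetry for $k\le N$ and arbitrary $l$ then shows that \eqref{eq:G} holds for all $l$.

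By Lagrange interpolation, the denominator of $G_{st}$ divides $x_t\prod_{u\ne t}(x_t-x_u)$. By symmetry it also divides $x_s\prod_{u\ne s}(x_s-x_u)$. So $G_{12}$ has at worst a simple pole along $x_1=x_2$. Being invariant under $x_1\leftrightarrow x_2$, it has no pole at all. Thus $G_{st}$ is a polynomial for $s\ne t$. By \eqref{eq:G} with $l=1$, so is $x_sG_{ss}$.

Setting $x_N=0$ in \eqref{eq:G}, we see that the polynomials $G_{12}$ for different $N$ are consistent. They are symmetric in $x_3,\dots,x_N$. Hence $G_{st}=b(x_s,x_t)$ for $s\ne t$, where $b(x,y)=\sum b_{ij}x^iy^j$ is a symmetric polynomial with coefficients in $\Sym$ that do not depend on $N$. Put
$$
a(x)=\sum_i a_ix^i=C_1(x)-\sum_{i,j}b_{ij}\,p_{j+1}x^i.
$$
Then $x_sG_{ss}=a(x_s)+x_sb(x_s,x_s)$. Substituting this in $\ga_{kl}=\sum G_{st}x_s^kx_t^l$ gives the required identity in $N$ variables for every $N$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thmA}]
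Let $L$ be a diffusion operator and $L_d$ its homogeneous component of degree $d$. By Lemmas \ref{lemI} and \ref{lemGamma}, the difference $L_d-\sum a_i\DD_i-\sum b_{ij}V_iV_j$ is a derivation for suitable coefficients. By Lemma \ref{lemAll} it satisfies the hypothesis of Lemma \ref{lemDer}. So $L_d$ has the form \eqref{eq:L}, and it vanishes for $d\le-2$. Since $L$ has finite degree, $L$ itself has the form \eqref{eq:L}.

Condition (A) is the minimum principle for $(f-f(\om))^2$.

To prove (B), let $\om$ be of type $(m,n)$ without multiple atoms. Let $f=P_\la$, where $\la$ is the rectangle with $m+1$ rows and $n+1$ columns. By (J2), $f$ is nonnegative and vanishes at all points of type $(m,n)$. Hence $V_v^2f(\om)=0$ for all $v$. By (J1) and (J2), $\psi(0)=\pd P_\la(\om)>0$. Now \eqref{eq:formula} gives $W_\om(n-\tth m)\ge0$.

Given $t\in\Z+\tth\Z$, we can choose $m,n\to\infty$ with $n-\tth m\to t$. For rational $\tth$ this is obvious, and for irrational $\tth$ it is Kronecker's theorem. Along such a sequence, any $\om\in\wt\Om$ is a limit of points of type $(m,n)$ without multiple atoms. Indeed, keep a slowly growing number of coordinates of $\om$, spread the rest of the mass evenly over the remaining ones, and perturb slightly. So (B) follows by continuity.
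\end{proof}

\section{Diffusions on the Thoma simplex}

\subsection{Existence}

The polynomial functions on $\Om$ form the algebra $\Sym^\circ=\Sym/(p_1-1)$, which is dense in $C(\Om)$. We write $f^\circ$ for the image of $f$. The map $f\mapsto f^\circ$ identifies $\Sym_n$ with the space of elements of degree at most $n$ in $\Sym^\circ$.

\begin{proposition}\label{propS}
For an operator $A:\Sym^\circ\to\Sym^\circ$ of finite degree with $A1=0$, the following conditions are equivalent.

{\rm(a)} From every point of $\Om$ there starts a continuous process $X_t$ such that $f(X_t)-\int_0^tAf(X_s)\,ds$ is a martingale for all $f\in\Sym^\circ$.

{\rm(b)} $A$ is of second order and satisfies the minimum principle on $\Om$.

{\rm(c)} $A$ is induced by a homogeneous operator $L$ from Theorem \ref{thmA} with $Lp_1=\Ga(p_1,p_1)=0$.
\end{proposition}

\begin{proof}
The implication (a)$\Rightarrow$(b) follows from It\^o's formula. Conversely, under (b) the martingale problem has a solution with c\`adl\`ag paths \cite[Ch.~4, Theorem 5.4]{EK86}. If $F=f-\mathrm{const}$ with the constant in the range of $f$, then $|A(F^2)|\le C$ and $|A(F^4)|\le CF^2$. Hence $\mathbb E(f(X_t)-f(X_s))^4\le C'(t-s)^2$, and the paths are continuous by Kolmogorov's criterion.

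Assume (b), and let $A$ raise the degree by at most $D\ge0$. For $f\in\Sym_n$ define $Lf\in\Sym_{n+D}$ by $(Lf)^\circ=Af^\circ$. Then $L$ is of second order and commutes with multiplication by $p_1$. For $\om\in\Om$ and $r>0$ we have $Lf(r\om)=r^D\,A[f(r\,\cdot\,)](\om)$, and $Lf$ vanishes at the vertex. So $L$ is a diffusion operator, and (c) follows from Theorem \ref{thmA}.

Assume (c). The Cauchy--Schwarz inequality gives $\Ga(p_1,\cdot)=0$, so $L$ commutes with $p_1$ and descends to $\Sym^\circ$. A nonnegative element of $\Sym^\circ$ has a nonnegative homogeneous representative. This gives (b).
\end{proof}

For $W$ as in \eqref{eq:W} set
\begin{equation}\label{eq:AW}
A_W=p_1\BB_W-\si(W)\,V_0(V_0-1)-W(0)\,V_0 .
\end{equation}
This operator commutes with $p_1$. Its form \eqref{eq:Gamma} equals $\si(W)\big(r\int\psi^2d\nu-(\int\psi\,d\nu)^2\big)$. By Theorem \ref{thmA}, it is a diffusion operator if and only if $W\ge0$ on $\Z+\tth\Z$.

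For $W(t)=\tth^{-1}(t+z)(t+z')$ we denote it by $A_{z,z'}$. On $\Sym^\circ$ this is the operator (1.5) of \cite{Ol10}. The polynomial $W$ is strictly positive at all contents exactly when $(z,z')$ lies in the \emph{principal or complementary series} \cite[Proposition 1.2]{BO05}. In that case, by \cite[Theorem 1.1]{Ol10}, $A_{z,z'}$ generates a diffusion on $\Om$. Its unique stationary distribution is the z-measure $M_{z,z'}$, and it is reversible.

\begin{remark}
The conditions (A) and (B) are pointwise in $\om$. So in $A_{z,z'}$ one may take $z=Z(\om)$ and $z'=\overline{Z(\om)}$, where $Z$ is any complex polynomial function on $\Om$. By Proposition \ref{propS}, this operator again generates a continuous process.
\end{remark}

\subsection{Uniqueness}

\begin{theorem}\label{thmB}
Consider the Feller semigroups on $\Om$ that have continuous paths and preserve the degree of polynomials. Their generators are precisely the closures of the operators $A_W$, where $W$ is a polynomial of degree at most $2$ that is nonnegative on $\Z+\tth\Z$. All these semigroups are reversible.

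Thus, after a linear change of time, either the generator is $A_{z,z'}$ with $(z,z')$ in the closure of the principal and complementary series, or the motion is deterministic.
\end{theorem}

\begin{proof}
The polynomials of degree at most $n$ form a finite-dimensional invariant subspace, so they lie in the domain of the generator. By Proposition \ref{propS} with $D=0$, the generator is induced by an operator \eqref{eq:L} that is homogeneous of degree $0$. Such an operator is
$$
L=p_1\BB_W+a_1\DD_1+bV_0^2+c_0V_0,
$$
with real constants $a_1,b,c_0$ and a fixed polynomial $W$. By (B), $W\ge0$ on $\Z+\tth\Z$. The conditions
$$
\Ga(p_1,p_1)=(\si(W)+b)p_1^2+a_1p_2=0,\qquad Lp_1=(W(0)+b+c_0)p_1=0
$$
give $L=A_W$. Polynomials form a dense invariant subspace, hence a core.

Conversely, let $W\ge0$ on $\Z+\tth\Z$. Then $A_W$ satisfies the minimum principle and preserves the finite-dimensional subspaces above. By the Hille--Yosida theorem its closure generates a Feller semigroup \cite[Ch.~4, Theorem 2.2]{EK86}. The paths are continuous by the proof of Proposition \ref{propS}.

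If $\deg W=2$, then $A_{W+\epsi}$ is symmetric with respect to a z-measure for each $\epsi>0$. Hence $A_W$ is symmetric with respect to any weak limit point of these measures as $\epsi\to0$. If $\deg W<2$, then $W$ is constant, and $A_W$ is a derivation with fixed point $\om_0$.
\end{proof}

\section{Characterization of the Laguerre symmetric functions}

Let $(z,z')$ be in the principal or complementary series, and put $c=zz'/\tth$. The \emph{z-measure on the cone}, $\wt M_{z,z'}$, is the law of $r\om$, where $\om$ has law $M_{z,z'}$ and $r$ is an independent gamma variable with parameter $c$. In these polar coordinates \eqref{eq:AW} gives
$$
\D_{z,z'}=r\frac{\pd^2}{\pd r^2}+(c-r)\frac{\pd}{\pd r}+\frac1r\,A_{z,z'}.
$$
So $\D_{z,z'}$ and $A_{z,z'}$ are both symmetric with respect to $\wt M_{z,z'}$. The support of $M_{z,z'}$ is all of $\Om$ \cite{Ol18}, so that of $\wt M_{z,z'}$ is all of $\wt\Om$.

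\subsection{Bochner's theorem}

We call a probability measure $P$ on $\wt\Om$ \emph{nondegenerate} if $0<\int f^2dP<\infty$ for all nonzero $f\in\Sym$. An operator in $\Sym$ preserves degree and is symmetric with respect to $P$ exactly when it is diagonal in some basis of orthogonal polynomials for $P$.

\begin{theorem}\label{thmC}
Let $P$ be nondegenerate. Let $L$ be a diffusion operator that preserves degree, is symmetric with respect to $P$, and satisfies $Lp_1\ne0$. Then, after a dilation of the cone and multiplication of $L$ by a positive constant,
$$
P=\wt M_{z,z'},\qquad L=\D_{z,z'}+\varkappa A_{z,z'},
$$
where $(z,z')$ lies in the principal or complementary series and $\varkappa\ge0$. Conversely, all these pairs satisfy the hypotheses.
\end{theorem}

The condition $Lp_1\ne0$ excludes the motions that are confined to the slices $r=\mathrm{const}$.

\begin{proof}
The converse follows from Theorem \ref{thmA} and the facts just recalled. For the direct claim, let $\varphi$ denote expectation under $P$. Symmetry gives
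\begin{equation}\label{eq:sym}
\varphi(Lf)=0,\qquad \varphi(\Ga(f,h))=-\varphi(hLf).
\end{equation}
By Theorem \ref{thmA},
$$
L=\BB_{W_0}+p_1\BB_{W_1}+a_1\DD_1+bV_0^2+c_0V_0
$$
with real constants $a_1,b,c_0$. Here $W_\om=W_0+rW_1$, so both $W_0$ and $W_1$ are nonnegative on $\Z+\tth\Z$. Write $\si_i=\si(W_i)$.

\emph{Step 1: the top degree part.} We have
$$
\Ga(p_1,p_1)=\si_0p_1+(\si_1+b)p_1^2+a_1p_2\ge0.
$$
Evaluating far out on the rays of types $(1,0)$ and $(0,1)$ gives
\begin{equation}\label{eq:two}
\si_1+b+a_1\ge0,\qquad \si_1+b-\tth a_1\ge0.
\end{equation}
By (J1) and (J2),
$$
p_1g_{n-1}\ge\frac{n}{\tth+n-1}\,g_n,\qquad p_1e_{n-1}\ge\frac n{1+\tth(n-1)}\,e_n
$$
on $\wt\Om$; the constants are found by evaluation on the same two rays. Together with \eqref{eq:BW} this gives, pointwise,
$$
Lg_n\ge\big((\si_1+b+a_1)n^2-Cn\big)g_n,\qquad
Le_n\ge\big((\si_1+b-\tth a_1)n^2-Cn\big)e_n,
$$
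with $C$ independent of $n$. But $\varphi(Lg_n)=\varphi(Le_n)=0$, while $\varphi(g_n)$ and $\varphi(e_n)$ are positive. So both inequalities \eqref{eq:two} are equalities. Thus $a_1=0$ and $b=-\si_1$, that is,
$$
L=\BB_{W_0}+A_{W_1}-\tau V_0\qquad\text{for some }\tau\in\R.
$$

\emph{Step 2: the radial part.} We have $Lp_1=W_0(0)-\tau p_1\ne0$ and $W_0(0)=\tau\varphi(p_1)$. Hence $\tau$ and $W_0(0)$ are positive. Next, $\Ga(p_1,h)=\si_0V_0h$, so \eqref{eq:sym} gives
$$
\si_0\,\varphi(V_0h)=\varphi\big((\tau p_1-W_0(0))h\big).
$$
Taking $h=p_1$ shows that $\si_0>0$. After rescaling we may assume that $\tau=\si_0=1$. Then $W_0(t)=\tth^{-1}(t+z)(t+z')$ for some $z,z'$, and we put $c=W_0(0)$.

Now $\varphi(p_1h)=(n+c)\varphi(h)$ for $h\in\Sym_n$. Therefore there is a linear functional $\varphi^\circ$ on $\Sym^\circ$ such that
$$
\varphi(h)=(c)_n\,\varphi^\circ(h^\circ),\qquad h\in\Sym_n,
$$
where $(c)_n=c(c+1)\cdots(c+n-1)$.

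\emph{Step 3: the angular part.} For $h\in\Sym_n$ with $n\ge1$, formula \eqref{eq:AW} turns the equation $\varphi(Lh)=0$ into
$$
\varphi^\circ(A_{W_0}h^\circ)+(n-1+c)\,\varphi^\circ(A_{W_1}h^\circ)=0.
$$
Replacing $h$ by $p_1h$ changes $n$ but not $h^\circ$. So both terms vanish. By \eqref{eq:BW}, this means that for $i=0,1$ and $|\la|=n$
\begin{equation}\label{eq:rec}
n\big(\si_i(n-1)+W_i(0)\big)\varphi^\circ(P^\circ_\la)
=\sum_\square W_i(\ct(\square))\,\kappa(\la,\square)\,\varphi^\circ(P^\circ_{\la\setminus\square}).
\end{equation}
All the values $\varphi^\circ(P^\circ_\la)$ are positive. Taking $i=0$ and rectangular $\la$, we see that $W_0$ is strictly positive at all contents. Hence $(z,z')$ is in the principal or complementary series.

The recurrence \eqref{eq:rec} with $i=0$ determines $\varphi^\circ$, which is therefore the expectation under $M_{z,z'}$. So $P$ and $\wt M_{z,z'}$ agree on $\Sym$. Under both measures $r$ has a gamma distribution, which has an exponential moment. Consequently, for $h\in\Sym$, the images of $h\,dP$ and $h\,d\wt M_{z,z'}$ under $\om\mapsto r$ are determined by their moments, and so they coincide. Since $\Sym^\circ$ is dense in $C(\Om)$, we get $P=\wt M_{z,z'}$.

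Finally, compare the two recurrences \eqref{eq:rec} for one-row diagrams. This gives the polynomial identity
$$
W_1(t)\,(t+c)=W_0(t)\,\big(\si_1t+W_1(0)\big).
$$
If $W_1\ne\si_1W_0$, then $t+c$ divides $W_0$. It follows that $W_0(t)=\tth^{-1}(t+c)(t+\tth)$, which vanishes at the content $-\tth$. This is a contradiction. So $W_1=\varkappa W_0$ with $\varkappa=\si_1\ge0$.
\end{proof}

\subsection{Markov operators diagonal in the Laguerre basis}

By a \emph{Markov operator} we mean a positivity preserving contraction $T$ of $L^2(\wt\Om,\wt M_{z,z'})$ with $T1=1$.

\begin{theorem}\label{thmD}
Let $T$ be a Markov operator such that $T\LL_\la=\rho_\la\LL_\la$ for all $\la$. Then there is a probability measure $\mu$ on $[0,1]$ such that
$$
\rho_\la=\int_0^1u^{|\la|}\,\mu(du).
$$
Equivalently, $T$ acts on $\Sym$ as a mixture of the operators $\exp(t\,\D_{z,z'})$, $0\le t\le\infty$.
\end{theorem}

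\begin{proof}
We have $|\rho_\la|\le1$. Define a linear functional $\chi$ on $\Sym$ by $\chi(P_\la)=\rho_\la P_\la(\om_0)$. Since $\LL_\la$ is $P_\la$ plus terms of lower degree,
$$
\chi(f)=\lim_{R\to\infty}T\big[f(R^{-1}\,\cdot\,)\big](R\om_0).
$$
The z-measure has full support, so $T$ sends nonnegative polynomials to polynomials that are nonnegative everywhere. Thus $\chi(f)\ge0$ whenever $f\ge0$ on $\wt\Om$. By (J1) and (J2) we also have $\chi(p_1^n)\le p_1^n(\om_0)=1$.

Let $R>1$, and suppose that $f\ge0$ on the compact set $\{r\le R\}$. There is a constant $C$ such that $f+C(p_1/R)^n\ge0$ on $\wt\Om$ for all $n\ge\deg f$. Letting $n\to\infty$ gives $\chi(f)\ge0$. By the Stone--Weierstrass and Riesz theorems, $\chi$ is the expectation under a probability measure $\mu$ on this compact set. The bound on $\chi(p_1^n)$ shows that $r\le1$ almost surely.

By \eqref{eq:H}, $g_n\ge(\tth)_n\,\al_1^n/n!$ and $g_n(\om_0)=\tth^n/n!$. Hence
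$$
\int\al_1^n\,d\mu\le\frac{\tth^n}{(\tth)_n}.
$$
The right-hand side decays faster than any exponential, so $\al_1=0$ almost surely. In the same way, $e_n\ge(1/\tth)_n(\tth\be_1)^n/n!$ and $e_n(\om_0)=1/n!$ give $\be_1=0$. Thus $\mu$ lives on the segment $\{u\om_0:0\le u\le1\}$, and
$$
\rho_\la P_\la(\om_0)=P_\la(\om_0)\int u^{|\la|}\mu(du).
$$
It remains to divide by $P_\la(\om_0)>0$.
\end{proof}

\end{document}
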